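\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\abs}[1]{\left|#1\right|}

\title{The Growth Rate of Pseudoshattering Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two words $x,y\in[b]^k$ are $\ell$-pseudo-shattered if the bipartite graph with
edges $(x_t,y_t)$ has a subgraph of minimum degree at least $\ell+1$. Alon and
Sivashankar raised the problem of estimating the largest size $m_{b,\ell}(k)$ of
a family in which every pair has this property. Its exponential growth rate was
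known at the two ends of the range: for $\ell=1$ by their work, and for
$\ell=b-1$ by the theorem of Gargano, K\"orner, and Vaccaro on qualitative
independence.

We determine the growth rate for all $1\le\ell<b$. It equals
$(s_1^{s_1}\cdots s_\ell^{s_\ell})^{1/b}$, where $s_1+\cdots+s_\ell=b$ is a
partition into parts as equal as possible. The proof is self-contained and
determines $\log m_{b,\ell}(k)$ up to an additive $O(\sqrt k\log^{3/2}k)$. In
particular it gives a quantitative form of the Gargano--K\"orner--Vaccaro
theorem: the smallest covering array of strength two with $n$ columns and $b$
symbols has $\frac b2\log_2n+O(\sqrt{\log n}\,(\log\log n)^{3/2})$ rows.
\end{abstract}

\maketitle

\section{Introduction}

Write $[b]=\{1,\dots,b\}$. Logarithms are to base $2$, and implied constants
depend only on $b$ unless stated otherwise. An \emph{$\ell$-pseudocube} is a
nonempty subset of $[b]^d$ in which each point has $\ell$ or more neighbors along
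each of the $d$ axes. Pseudocubes underlie the dimension of Daniely and
Shalev-Shwartz \cite{DS}, and they take the place of Boolean cubes in the
$b$-ary Sauer lemma of Hanneke, Meng, Moran, and Shaeiri \cite{HMMS}. Columns of
a matrix are \emph{$\ell$-pseudo-shattered} when their row patterns contain an
$\ell$-pseudocube.

For two columns this is a condition on a graph. Given $x,y\in[b]^k$, let
$G(x,y)$ be the bipartite graph on two copies of $[b]$ whose edges are the pairs
$(x_t,y_t)$, $t\in[k]$. Then $x$ and $y$ are $\ell$-pseudo-shattered precisely
when $G(x,y)$ has a nonempty subgraph of minimum degree at least $\ell+1$. Call
$C\subseteq[b]^k$ an \emph{$\ell$-clique} if this holds for all distinct
$x,y\in C$, and let $m_{b,\ell}(k)$ be the largest size of an $\ell$-clique. By
the Tur\'an reduction of Alon and Sivashankar \cite{AS}, which applies to every
$\ell$, this number also determines the maximum number of
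$\ell$-pseudo-shattered pairs in a $k\times n$ matrix.

Two cases are well studied. For $\ell=1$, Alon and Sivashankar \cite{AS}
determined $m_{b,1}(k)$ asymptotically; it has order $b^kk^{-(b-1)/2}$. For
$\ell=b-1$ the graph $G(x,y)$ must be complete, and we arrive at R\'enyi's
problem on qualitatively independent partitions \cite{Renyi}, or equivalently at
covering arrays of strength two \cite{Colbourn}. Gargano, K\"orner, and Vaccaro
\cite{GKV1,GKV2} proved that $m_{b,b-1}(k)=2^{(2/b+o(1))k}$, matching an upper
bound of Poljak and Tuza \cite{PT}. The intermediate values of $\ell$ are left
open in the last section of \cite{AS}, where it is noted that the bounds
obtained by adapting the methods of that paper seem far from the truth.

We find the exponent in all cases. For $1\le\ell<b$ write $b=\ell q+r$ with
$0\le r<\ell$, and put
\[
s_1=\cdots=s_r=q+1,\qquad s_{r+1}=\cdots=s_\ell=q,\qquad
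\beta=\beta_{b,\ell}=\Bigl(\prod_{j=1}^{\ell}s_j^{s_j}\Bigr)^{1/b}.
\]

\begin{theorem}\label{thm:main}
For all $1\le\ell<b$ and $k\ge2$,
\[
\beta^k\,2^{-O(\sqrt k\log^{3/2}k)}\le m_{b,\ell}(k)\le
O\bigl(\beta^kk^{-(b-\ell)/2}\bigr).
\]
In particular, $\lim_{k\to\infty}m_{b,\ell}(k)^{1/k}=\beta_{b,\ell}$.
\end{theorem}

Thus the growth rate is $b/\ell$ when $\ell$ divides $b$, and it is
$4^{1-\ell/b}$ when $\ell\ge b/2$. The two known exponents are the extreme cases
of these formulas. The error term appears to be new even for qualitative
independence. Solving for $k$ gives the following.

\begin{corollary}\label{cor:rows}
The least number of rows in a matrix over $[b]$ with $n$ pairwise
$\ell$-pseudo-shattered columns is
\[
\frac{\log n}{\log\beta_{b,\ell}}
+O\bigl(\sqrt{\log n}\,(\log\log n)^{3/2}\bigr).
\]
In particular, the covering array number satisfies
\[
\mathrm{CAN}(2,n,b)=\frac b2\log n
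+O\bigl(\sqrt{\log n}\,(\log\log n)^{3/2}\bigr).
\]
\end{corollary}

In Section~\ref{sec:lower} we reduce the lower bound to a statement about
directed cycles, using the dichromatic number of Neumann-Lara \cite{NL}. The
reduction asks for one family that works for all $\ell$-colorings of the
alphabet at once. For a single coloring it is enough to fix the color of each
coordinate and the number of occurrences of each symbol, as in the work of
Simonyi and T\'oth \cite{ST}. The passage to many colorings could be made with
the theorem of \cite{GKV2} on the Sperner capacity of a family of digraphs, at
the cost of an unspecified $o(k)$ in the exponent. We give a direct construction
instead.

Gargano, K\"orner, and Vaccaro handle two conditions at a time, using the first
block in which two words differ for one condition and the last for the other;
see \cite{Korandi} for a short account. We place the coordinates in the plane,
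where there is an extreme difference in every direction, and give each coloring
its own direction. The parity checks we use are supported on the vertices of a
convex polygon, in the manner of Ledrappier's three-dot system \cite{Ledrappier}
and its generalizations \cite{Salo}. This gives the base $b/\ell$, which is
optimal when $\ell$ divides $b$.

Section~\ref{sec:upper} proves the upper bound through an LYM-type inequality
that extends the one in \cite{AS}. In Section~\ref{sec:improve} we raise the
base of the construction from $b/\ell$ to $\beta$ by compressing the colors
before they enter the parity checks. The compression lemma adapts the spill-over
technique of P\u atra\c scu \cite{Patrascu} and is proved in
Appendix~\ref{app:encoding}.

\section{A Lower Bound Construction}\label{sec:lower}

\subsection{From degrees to colorings}

For words $x,y$ over $[b]$, let $D(x,y)$ be the digraph on $[b]$ with an arc
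$x_t\to y_t$ for every coordinate $t$ such that $x_t\ne y_t$. Two opposite arcs
count as a directed cycle. A \emph{coloring} is a function on $[b]$, and an
\emph{$\ell$-coloring} is one with values in $\Z/\ell\Z$.

\begin{definition}
Let $\K$ be a set of colorings. A family $C\subseteq[b]^k$ is
\emph{$\K$-cyclic} if, for all distinct $x,y\in C$ and every $c\in\K$, the
digraph $D(x,y)$ has a directed cycle on which $c$ is constant.
\end{definition}

\begin{lemma}\label{lem:dichromatic}
Let $\K$ be the set of all $\ell$-colorings. If $C\subseteq[b]^k$ is
$\K$-cyclic, then $m_{b,\ell}(k+b)\ge\abs C$.
\end{lemma}

\begin{proof}
Append $1,2,\dots,b$ to every word of $C$. This does not change the digraphs
$D(x,y)$, and it puts all the edges $(i,i)$ into each $G(x,y)$.

Fix distinct $x,y\in C$. We use the standard degree bound for critical digraphs
\cite{NL}. Choose a minimal set $S\subseteq[b]$ such that every $\ell$-coloring
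is constant on some directed cycle of $D(x,y)$ inside $S$. Then $S$ is nonempty.
Suppose that some $i\in S$ has fewer than $\ell$ out-neighbors in $S$. By
minimality, $S\setminus\{i\}$ can be colored without a monochromatic directed
cycle. Giving $i$ a color that none of its out-neighbors in $S$ has creates no
such cycle, a contradiction. The same argument applies to in-neighbors.

Hence every vertex of $S$ has at least $\ell$ out-neighbors and at least $\ell$
in-neighbors in $S$. Counting the edges $(i,i)$ as well, the subgraph of
$G(x,y)$ induced on the two copies of $S$ has minimum degree at least $\ell+1$.
\end{proof}

\subsection{Words on a square}\label{sec:square}

Let $\K=\{c_1,\dots,c_M\}$. Only the partition of $[b]$ into color classes
matters, so we may assume $M\le b^b$. We index the coordinates by the square
$Q=\{0,\dots,L-1\}^2$. To the coloring $c_i$ we attach a linear function and a
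vector,
\[
\lambda_i(t_1,t_2)=2it_1-t_2,\qquad v_i=(2M+1)(i,i^2).
\]
Each $v_i$ lies in $[0,W]^2$, where $W=(2M+1)M^2$, and
\begin{equation}\label{eq:convex}
\lambda_i(v_i-v_{i'})=(2M+1)(i-i')^2\ge2M+1\qquad\text{for }i'\ne i.
\end{equation}

The \emph{line data} of $x\in[b]^Q$ record, for every $i\in[M]$ and every level
set of $\lambda_i$ in $Q$, how often each symbol occurs on that level set. There
are $O(L)$ nonempty level sets, each with at most $L$ points. So the line data
take at most $2^{O(L\log L)}$ values.

For distinct $x,y\in[b]^Q$, let
\[
\Delta=\{t\in Q:x_t\ne y_t\},
\]
and let $\Delta_i$ be the set of points of $\Delta$ at which $\lambda_i$ is
largest.

\begin{lemma}\label{lem:line}
Suppose that distinct words $x,y\in[b]^Q$ have the same line data, and that
$c_i(x_t)=c_i(y_t)$ for all $t\in\Delta_i$. Then $D(x,y)$ has a directed cycle
on which $c_i$ is constant.
\end{lemma}

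\begin{proof}
The set $\Delta_i$ consists of all the points where $x$ and $y$ differ on one
level set of $\lambda_i$. Each symbol therefore occurs equally often in $x$ and
in $y$ on $\Delta_i$. So the arcs $x_t\to y_t$, $t\in\Delta_i$, form a nonempty
loopless multidigraph in which every in-degree equals the corresponding
out-degree. Such a multidigraph contains a directed cycle, and each of its arcs
joins two symbols of the same color.
\end{proof}

\begin{theorem}\label{thm:divisible}
For all $1\le\ell<b$ and $k\ge2$,
\[
m_{b,\ell}(k)\ge(b/\ell)^k\,2^{-O(\sqrt k\log k)}.
\]
\end{theorem}

\begin{proof}
We may assume that $k$ is large. Let $\K$ be the set of all $\ell$-colorings,
and put $L=\lfloor\sqrt{k-b}\rfloor$. For $x\in[b]^Q$ and $p\in\Z^2$ define
\[
S_p(x)=\sum_{i=1}^Mc_i(x_{p-v_i})\in\Z/\ell\Z,
\]
omitting the terms with $p-v_i\notin Q$. The sum is empty for all but at most
$(L+W)^2$ points $p$. By the pigeonhole principle, some family
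$C\subseteq[b]^Q$ with
\[
\abs C\ge b^{L^2}\ell^{-(L+W)^2}2^{-O(L\log L)}
=(b/\ell)^k\,2^{-O(\sqrt k\log k)}
\]
has constant line data and constant sums $S_p$.

Take distinct $x,y\in C$, an index $i$, and $t\in\Delta_i$. The sum $S_{t+v_i}$
reads the coordinate $t$ through $c_i$. The other coordinates it reads are of
the form $t+v_i-v_{i'}$ with $i'\ne i$. By \eqref{eq:convex} they have a larger
value of $\lambda_i$ than $t$, so $x$ and $y$ agree on them. Since
$S_{t+v_i}(x)=S_{t+v_i}(y)$, we get $c_i(x_t)=c_i(y_t)$.

By Lemma~\ref{lem:line}, $C$ is $\K$-cyclic. Pad its words to length $k-b$ with
a fixed symbol and apply Lemma~\ref{lem:dichromatic}.
\end{proof}

\section{A Span-Packing Upper Bound}\label{sec:upper}

Fix a linear order of the coordinates. The \emph{span} of a symbol occurring in
$x$ is the interval from its first occurrence to its last. The \emph{width} of
$x$ is the largest number of its spans that share a point.

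\begin{lemma}\label{lem:width}
If $x$ and $y$ both have width at most $\ell$ in the same order, then they are
not $\ell$-pseudo-shattered.
\end{lemma}

\begin{proof}
Suppose that $G'\subseteq G(x,y)$ is nonempty and has minimum degree at least
$\ell+1$. Each left vertex of $G'$ has a span in $x$, each right vertex has a
span in $y$, and adjacent vertices have intersecting spans. Choose a vertex of
$G'$ whose span ends earliest, say at $\tau$. The span of each of its neighbors
in $G'$ begins no later than $\tau$ and ends no earlier than $\tau$. Hence
$\ell+1$ spans of one word contain $\tau$, a contradiction.
\end{proof}

Let $k_i(x)$ be the number of occurrences of $i$ in $x$. For $I\subseteq[b]$,
put $k_I(x)=\sum_{i\in I}k_i(x)$, and let $b_I(x)$ be the number of symbols of
$I$ that occur in $x$.

\begin{theorem}[An LYM-type inequality]\label{thm:lym}
Let $C\subseteq[b]^k$ be an $\ell$-clique. For each $x\in C$ choose a partition
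$\mathcal I(x)$ of $[b]$ into $\ell$ parts. Then
\[
\sum_{x\in C}\ \prod_{I\in\mathcal I(x)}
\frac{b_I(x)!\prod_{i\in I}k_i(x)!}{k_I(x)!}\le1.
\]
\end{theorem}

\begin{proof}
Order the coordinates uniformly at random. For $I\in\mathcal I(x)$, the factor
displayed above is the probability that the symbols of $I$ have pairwise
disjoint spans in $x$. This event depends only on the relative order of the
coordinates $t$ with $x_t\in I$, so the $\ell$ events belonging to $x$ are
independent. When they all occur, $x$ has width at most $\ell$. By
Lemma~\ref{lem:width}, this happens for at most one $x\in C$.
\end{proof}

For $\ell=1$ this is the inequality of \cite{AS}. For $\ell=b-1$ it is of the
same kind as Bollob\'as's inequality for set pairs \cite{Bollobas}, on which the
bound of \cite{PT} rests.

\begin{theorem}\label{thm:upper}
For all $1\le\ell<b$ and $k\ge1$ we have $m_{b,\ell}(k)\le\beta^k$. Moreover,
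\[
m_{b,\ell}(k)=O\bigl(\beta^kk^{-(b-\ell)/2}\bigr).
\]
\end{theorem}

\begin{proof}
Let $\pi$ be a probability vector on $[b]$, and let
$\mathcal I=(I_1,\dots,I_\ell)$ be a partition of $[b]$ with $\abs{I_j}=s_j$.
Write $\pi(I)=\sum_{i\in I}\pi_i$, and define
\[
\Phi(\pi,\mathcal I)=\sum_{j=1}^\ell\sum_{i\in I_j}
\pi_i\log\frac{\pi(I_j)}{\pi_i},
\qquad
\psi(\pi)=\min_{\mathcal I}\Phi(\pi,\mathcal I),
\]
where terms with $\pi_i=0$ are zero. The entropy of a distribution on $s_j$
points is at most $\log s_j$, so
\begin{equation}\label{eq:phi}
\Phi(\pi,\mathcal I)\le\sum_{j=1}^\ell\pi(I_j)\log s_j.
\end{equation}

We claim that $\psi(\pi)\le\log\beta$, with strict inequality unless $\pi$ is
uniform. If $r=0$, the right side of \eqref{eq:phi} is $\log q=\log\beta$. Here
$q\ge2$, so we can put a most likely and a least likely symbol in the same part.
This makes \eqref{eq:phi} strict for nonuniform $\pi$. If $r>0$, put the
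$r(q+1)$ least likely symbols in the parts of size $q+1$. Their total
probability is at most $r(q+1)/b$. Since $0<r(q+1)<b$, equality holds only for
uniform $\pi$. The right side of \eqref{eq:phi} is then at most
\[
\log q+\frac{r(q+1)}b\log\frac{q+1}q=\log\beta,
\]
and the claim follows.

For a word $x$ of an $\ell$-clique $C$, let $\pi_i=k_i(x)/k$, and let
$\mathcal I(x)$ attain $\psi(\pi)$. The usual entropy bound for multinomial
coefficients gives
\[
P(x):=\prod_{I\in\mathcal I(x)}\frac{k_I(x)!}{\prod_{i\in I}k_i(x)!}
\le2^{k\psi(\pi)}\le\beta^k.
\]
By Theorem~\ref{thm:lym}, $\abs C\le\max_{x\in C}P(x)$, which proves the first
assertion.

If every $\pi_i$ exceeds $1/(2b)$, Stirling's formula improves the bound on
$P(x)$ by a factor $O(k^{-(b-\ell)/2})$. The remaining probability vectors form
a compact set that misses the uniform one. As $\psi$ is continuous, on that set
$\psi\le\log\beta-\varepsilon$ for some $\varepsilon>0$ depending only on $b$,
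and so $P(x)\le\beta^k2^{-\varepsilon k}$. This proves the second assertion.
\end{proof}

\section{Improving the Lower Bound}\label{sec:improve}

Theorems~\ref{thm:divisible} and \ref{thm:upper} have the same base only when
$\ell$ divides $b$. The loss in the other cases comes from the sums $S_p$. They
cost $\log\ell$ bits per coordinate, while the color of a random symbol carries
less information than that. For a coloring $c$ with nonempty classes of sizes
$b_1,\dots,b_u$, this information is
\[
H(c)=\sum_{j=1}^u\frac{b_j}b\log\frac b{b_j}.
\]
We show that one only has to pay for the largest entropy in $\K$.

\begin{theorem}\label{thm:cyclic}
Let $h>0$, and let $\K$ be a set of colorings of $[b]$ with $H(c)\le h$ for all
$c\in\K$. For every $k\ge2$ there is a $\K$-cyclic family $C\subseteq[b]^k$ with
\[
\log\abs C\ge(\log b-h)k-O\bigl(\sqrt k\log^{3/2}k\bigr),
\]
where the implied constant depends only on $b$ and $h$.
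\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}, and the lower bound for $\ell=1$
follows from Theorem~\ref{thm:divisible}. Let $\ell\ge2$, so that $\beta<b$. By
the convexity of $z\log z$, every $\ell$-coloring $c$ satisfies
\[
H(c)=\log b-\frac1b\sum_jb_j\log b_j
\le\log b-\frac1b\sum_{j=1}^\ell s_j\log s_j=\log(b/\beta).
\]
For large $k$, apply Theorem~\ref{thm:cyclic} to the set of all
$\ell$-colorings, with $h=\log(b/\beta)$ and length $k-b$. Then apply
Lemma~\ref{lem:dichromatic}.
\end{proof}

In the rest of this section and in the appendix, implied constants may also
depend on $h$.

\subsection{Local encodings}

Take $L=2^J$ in the notation of Section~\ref{sec:square}, so that
$\abs Q=4^J$. The \emph{dyadic squares of level $j$} are the sets
\[
B_{j,p}=2^jp+\{0,\dots,2^j-1\}^2,\qquad p\in\Z^2.
\]
For $j\le J$, each of them lies inside $Q$ or is disjoint from it. We need a
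compressed description of the colors that retains the locality used in
Theorem~\ref{thm:divisible}. The following lemma stores a few bits at each
dyadic square, in such a way that the color of a point can be read from the
squares containing it.

\begin{lemma}[Local encoding]\label{lem:encoding}
Fix $b\ge2$ and $h>0$. For all large $J$ there are nonnegative integers
$j_0\le J$ and $e_{j_0},\dots,e_J$ with
\begin{equation}\label{eq:budget}
\sum_{j=j_0}^J4^{J-j}e_j\le h4^J,\qquad
\sum_{j=j_0}^J2^{J-j}e_j=O\bigl(2^JJ^{3/2}\bigr),
\end{equation}
and with the following property. For every coloring $c$ with $H(c)\le h$ there
exist
\begin{itemize}
\item a set $T\subseteq[b]^Q$ with $\abs T\ge(1-2^{-J})b^{\abs Q}$,
\item a function $\rho$ on $T$ taking at most $2^{O(2^J\sqrt J)}$ values, and
\item for each dyadic square $B\subseteq Q$ of level $j\ge j_0$, a function
$F_B\colon T\to\Z/2^{e_j}\Z$ that depends only on the coordinates in $B$,
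\end{itemize}
such that for all $x\in T$ and $t\in Q$, the color $c(x_t)$ is determined by
$t$, $\rho(x)$, and the values $F_B(x)$ with $t\in B$.
\end{lemma}

The proof is in Appendix~\ref{app:encoding}. Note that the lengths $e_j$ are the
same for all colorings, so the encodings of different colorings can be added.

\subsection{Parity checks at every scale}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
First let $k=4^J$ with $J$ large. Write $\K=\{c_1,\dots,c_M\}$, and let $T^i$,
$\rho^i$, $F^i_B$ be given by Lemma~\ref{lem:encoding} for $c_i$. The set
$T=T^1\cap\cdots\cap T^M$ contains at least half of $[b]^Q$. For $x\in T$,
$j_0\le j\le J$, and $p\in\Z^2$, define
\[
S_{j,p}(x)=\sum_{i=1}^MF^i_{B_{j,p-v_i}}(x)\in\Z/2^{e_j}\Z,
\]
omitting the terms whose square lies outside $Q$. The \emph{fingerprint} of $x$
consists of its line data, the values $\rho^1(x),\dots,\rho^M(x)$, and all the
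sums $S_{j,p}(x)$.

At level $j$ at most $(2^{J-j}+W)^2=4^{J-j}+O(2^{J-j})$ of the sums are
nonempty. By \eqref{eq:budget}, the logarithm of the number of fingerprints is
at most
\[
O(2^JJ)+O\bigl(2^J\sqrt J\bigr)+\sum_{j=j_0}^J(2^{J-j}+W)^2e_j
\le h4^J+O\bigl(2^JJ^{3/2}\bigr).
\]
Hence some family $C\subseteq T$ with a common fingerprint satisfies
\begin{equation}\label{eq:size}
\log\abs C\ge(\log b-h)4^J-O\bigl(2^JJ^{3/2}\bigr).
\end{equation}

We check that $C$ is $\K$-cyclic. Take distinct $x,y\in C$, an index $i$, and
$t\in\Delta_i$. Let $B=B_{j,p}$ be any dyadic square that contains $t$, with
$j_0\le j\le J$. One term of $S_{j,p+v_i}$ is $F^i_B$. Every other term belongs
to a square $B'=B_{j,p+v_i-v_{i'}}$ with $i'\ne i$. A point $t'\in B'$ can be
written as
\[
t'=t+2^j(v_i-v_{i'})+w,\qquad\|w\|_\infty<2^j.
\]
Since $\abs{\lambda_i(w)}<(2M+1)2^j$, inequality \eqref{eq:convex} gives
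$\lambda_i(t')>\lambda_i(t)$. So $x$ and $y$ agree on $B'$, and the
corresponding terms of $S_{j,p+v_i}(x)$ and $S_{j,p+v_i}(y)$ are equal. The two
sums are equal as well, and therefore $F^i_B(x)=F^i_B(y)$.

This holds for every such square $B$, and $\rho^i(x)=\rho^i(y)$. By
Lemma~\ref{lem:encoding}, $c_i(x_t)=c_i(y_t)$. As $t\in\Delta_i$ was arbitrary,
Lemma~\ref{lem:line} gives a directed cycle of $D(x,y)$ on which $c_i$ is
constant.

It remains to treat general $k$. A Cartesian product of $\K$-cyclic families is
$\K$-cyclic, because two distinct concatenated words differ in some factor, and
that factor supplies the cycles. Write $k$ as a sum of powers of $4$, each used
at most three times. Take the family above for each large power and a single
word for each of the boundedly many small ones. The errors in \eqref{eq:size}
add up to
\[
O(1)+\sum_{4^J\le k}O\bigl(2^JJ^{3/2}\bigr)
=O\bigl(\sqrt k\log^{3/2}k\bigr).\qedhere
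\]
\end{proof}

\section{Concluding Remarks and Open Problems}

The families constructed here satisfy more than was asked. For any two members,
$D(x,y)$ has dichromatic number greater than $\ell$, and $G(x,y)$ contains an
$\ell$-pseudocube that uses the same symbols on both sides. The upper bound uses
less than was given: it needs only that no ordering of the coordinates gives two
members width at most $\ell$. So every condition lying between these two has the
same growth rate $\beta_{b,\ell}$.

The natural next question concerns the second-order term. For $\ell=1$ the upper
bound of Theorem~\ref{thm:main} has the correct order of magnitude, by
\cite{AS}. For $\ell\ge2$ we do not know whether $\beta^k/m_{b,\ell}(k)$ is
bounded by a polynomial in $k$, even when $(b,\ell)$ is $(3,2)$ or $(4,2)$. Our
construction loses at least a constant times $\sqrt k$ bits along the boundary
of the square, so a positive answer would need a different idea.

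Finally, Alon and Sivashankar conjecture an exact formula for $m_{b,1}(k)$ when
$k$ is large. That conjecture concerns a factor $1+O(1/k)$, which is far below
the resolution of our methods, and we do not settle it.

\appendix
\section{Proof of the Local Encoding Lemma}\label{app:encoding}

Each square stores a fixed number of bits and passes the rest of its information
to its parent, as in \cite{Patrascu}. The amount passed up is kept larger than
the typical fluctuation of the information in the square, so that there is
always enough to fill the stored bits.

\begin{proof}[Proof of Lemma~\ref{lem:encoding}]
\emph{The parameters.} Put
\[
a=\bigl\lceil3\sqrt J\log b\bigr\rceil,\qquad
A=\max\Bigl\{\frac{3\log b+1}h,\ 2b+3\Bigr\}.
\]
Let $j_0$ be the least integer with $2^{j_0}\ge A\sqrt J$. Then
$2^{j_0}=O(\sqrt J)$, and $1\le j_0<J$ for large $J$. Define
\[
E_j=\lfloor h4^j\rfloor-a2^j,\qquad e_{j_0}=E_{j_0},\qquad
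e_j=E_j-4E_{j-1}\quad(j_0<j\le J).
\]
Since $h2^{j_0}\ge a$, we have $0\le e_{j_0}\le h4^{j_0}$. For $j>j_0$ we have
$a2^j\le e_j\le a2^j+3$. The first sum in \eqref{eq:budget} telescopes to
$E_J\le h4^J$. The second is at most
$2^J\bigl(h2^{j_0}+(a+3)J\bigr)=O(2^JJ^{3/2})$.

\medskip\noindent
\emph{Typical words.} Fix $c$ with $H(c)\le h$. Give each color $\gamma$ in the
image of $c$ the \emph{cost}
\[
\kappa(\gamma)=\log\frac b{\abs{c^{-1}(\gamma)}}+h-H(c).
\]
Then $\sum_\gamma2^{-\kappa(\gamma)}\le1$. The cost of the color of a uniformly
random symbol has mean $h$ and lies in an interval of length $\log b$. The cost
of a pattern of colors is the sum of the costs of its entries. Call a real
number $z$ \emph{$j$-typical} if
\[
\abs{z-h4^j}\le a2^{j-1}.
\]
Let $T$ be the set of $x\in[b]^Q$ whose color pattern has $j$-typical cost on
every dyadic square in $Q$ of every level $j\ge j_0$. By Hoeffding's inequality,
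a uniformly random $x$ fails on a given square with probability at most
\[
2\exp\Bigl(-\frac{a^2}{2\log^2b}\Bigr)\le2\exp(-9J/2).
\]
There are fewer than $2\cdot4^J$ squares, so $\abs T\ge(1-2^{-J})b^{\abs Q}$.

\medskip\noindent
\emph{The encoding.} For $j=j_0,\dots,J$ in turn we define finite sets $V_j$ and
$R_j$ whose elements have costs. Let $V_{j_0}$ be the set of color patterns of
$j_0$-typical cost on a square of level $j_0$. For $j>j_0$, let $V_j$ be the set
of ordered quadruples from $R_{j-1}$ of $j$-typical cost, the cost of a
quadruple being the sum of its four costs.

Split $V_j$ into \emph{bins}, each consisting of at most $2^{e_j}$ elements of
equal cost. Do this so that, for each cost, all bins but at most one are
\emph{full}, meaning that they have exactly $2^{e_j}$ elements. Label the
elements of each bin by distinct residues modulo $2^{e_j}$. Let $R_j$ be the set
of bins, the cost of a bin being the common cost of its elements.

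For $x\in T$ and a dyadic square $B\subseteq Q$ of level $j\ge j_0$, define
$u_B(x)\in V_j$ and $\rho_B(x)\in R_j$ recursively. If $j=j_0$, then $u_B(x)$ is
the color pattern of $x$ on $B$. Otherwise $u_B(x)$ is the quadruple of the bins
$\rho_{B'}(x)$, where $B'$ runs over the four quarters of $B$ in a fixed order.
In both cases $\rho_B(x)$ is the bin containing $u_B(x)$. By induction, the cost
of $u_B(x)$ is the cost of the color pattern of $x$ on $B$, so $u_B(x)$ does
belong to $V_j$. Let $F_B(x)$ be the label of $u_B(x)$, and put $\rho=\rho_Q$.

The value $F_B(x)$ depends only on the coordinates in $B$. The pair
$(\rho_B(x),F_B(x))$ determines $u_B(x)$. This in turn gives $\rho_{B'}(x)$ for
each quarter $B'$ of $B$, or the colors on $B$ if $j=j_0$. Descending from $Q$
through the squares containing $t$, we recover $c(x_t)$.

\medskip\noindent
\emph{The number of values of $\rho$.} Put $Z_{j_0-1}=1$ and
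\[
Z_j=\sum_{\sigma\in R_j}2^{E_j-\kappa(\sigma)}\qquad(j_0\le j\le J).
\]
The full bins contribute at most
\[
\sum_{u\in V_j}2^{E_j-e_j-\kappa(u)}\le Z_{j-1}^4.
\]
For $j>j_0$ this inequality holds because $E_j-e_j=4E_{j-1}$. For $j=j_0$ it
holds because $E_j=e_j$ and $\sum_\gamma2^{-\kappa(\gamma)}\le1$.

Every cost at level $j$ is a sum of $4^j$ terms taken from at most $b$ numbers.
So there are at most $(4^J+1)^b\le2^{3bJ}$ different costs, and at most that
many bins that are not full. By typicality each of them contributes at most
$2^{-a2^{j-1}}$, and $a2^{j-1}\ge\frac32AJ\ge(3b+4)J$. Their total contribution
is therefore at most $\eta=2^{-4J}$, and
\[
Z_j\le Z_{j-1}^4+\eta.
\]
Induction gives $Z_j\le\exp\bigl(\eta(4^{j-j_0+1}-1)/3\bigr)$, so $Z_J\le2$. On
the other hand, typicality shows that every term of $Z_J$ is at least
$2^{-1-3a2^{J-1}}$. Hence
\[
\abs{R_J}\le2^{2+3a2^{J-1}}=2^{O(2^J\sqrt J)},
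\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N. Alon and V. Sivashankar, \emph{Pseudoshattering pairs}, arXiv:2606.25055,
2026.

\bibitem{Bollobas}
B. Bollob\'as, \emph{On generalized graphs}, Acta Math. Acad. Sci. Hungar.
\textbf{16} (1965), 447--452.

\bibitem{Colbourn}
C. J. Colbourn, \emph{Combinatorial aspects of covering arrays}, Le Matematiche
\textbf{59} (2004), 125--172.

\bibitem{DS}
A. Daniely and S. Shalev-Shwartz, \emph{Optimal learners for multiclass
problems}, Proc. 27th Conference on Learning Theory, 2014, 287--316.

\bibitem{GKV1}
L. Gargano, J. K\"orner, and U. Vaccaro, \emph{Sperner capacities}, Graphs
Combin. \textbf{9} (1993), 31--46.

\bibitem{GKV2}
L. Gargano, J. K\"orner, and U. Vaccaro, \emph{Capacities: from information
theory to extremal set theory}, J. Combin. Theory Ser. A \textbf{68} (1994),
296--316.

\bibitem{HMMS}
S. Hanneke, Q. Meng, S. Moran, and A. Shaeiri, \emph{An optimal Sauer lemma over
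$k$-ary alphabets}, arXiv:2604.12952, 2026.

\bibitem{Korandi}
D. Kor\'andi, \emph{Rainbow saturation and graph capacities}, arXiv:1711.01047,
2017.

\bibitem{Ledrappier}
F. Ledrappier, \emph{Un champ markovien peut \^etre d'entropie nulle et
m\'elangeant}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 561--563.

\bibitem{NL}
V. Neumann-Lara, \emph{The dichromatic number of a digraph}, J. Combin. Theory
Ser. B \textbf{33} (1982), 265--270.

\bibitem{Patrascu}
M. P\u atra\c scu, \emph{Succincter}, Proc. 49th IEEE Symposium on Foundations
of Computer Science, 2008, 305--313.

\bibitem{PT}
S. Poljak and Zs. Tuza, \emph{On the maximum number of qualitatively independent
partitions}, J. Combin. Theory Ser. A \textbf{51} (1989), 111--116.

\bibitem{Renyi}
A. R\'enyi, \emph{Foundations of Probability}, Holden-Day, 1970.

\bibitem{Salo}
V. Salo, \emph{Cutting corners}, J. Comput. System Sci. \textbf{128} (2022),
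35--70.

\bibitem{ST}
G. Simonyi and \'A. T\'oth, \emph{A generalization of Witsenhausen's zero-error
rate for directed graphs}, arXiv:1406.0767, 2014.

\end{thebibliography}

\end{document}
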